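\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[centering,includeheadfoot,hmargin=1.2in,vmargin=0.8in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Higher order selfduality by interpolation]{Higher order selfduality of toric varieties by interpolation in one variable}
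\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dickenstein and Piene determined the lattice configurations whose toric variety is projectively equivalent to its $k$th dual. We give a short, self-contained proof of their theorem that uses no equations of the variety. It rests on two facts: the cone over the variety is closed under coordinatewise multiplication, and a polynomial in one variable is a product of linear factors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\K$ be an algebraically closed field of characteristic zero, let $X\subset\pr{N}$ be an irreducible variety over $\K$, and let $k\geq 1$. The hyperplanes containing the $k$th osculating space at a general point of $X$ sweep out a subset of $(\pr{N})^\vee$, whose closure is the \emph{$k$th dual variety} $X^{(k)}$. For $k=1$ this is ordinary projective duality.

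\begin{definition}[\cite{DP17}]
We call $X$ \emph{$k$-selfdual} if some linear isomorphism $\pr{N}\to(\pr{N})^\vee$ carries $X$ onto $X^{(k)}$.
\end{definition}

We consider the toric variety $X_\A\subset\pr{N}$ of a set $\A$ of $N+1$ distinct lattice points; it need not be smooth or normal. Bourel, Dickenstein and Rittatore determined when $X_\A$ is $1$-selfdual \cite[Theorem~4.4]{BDR11}, and Thoma and Vladoiu used their criterion to describe all such configurations \cite{TV}. Higher duals of toric varieties were treated in \cite{DDP14}. The combinatorial criterion for arbitrary $k$ is the main theorem of Dickenstein and Piene \cite[Theorem~3.4]{DP17}. They substitute a parameterization of $X_\A^{(k)}$ into the binomial equations of an orbit closure and compare the multiplicities of the irreducible factors on the two sides. A second computation verifies the binomial equations for the converse.

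We give a simpler proof of this theorem. Section~\ref{sec:duals} reduces $k$-selfduality to the inclusion of a linear space $W$ in the affine cone $C$ over $X_\A$. This reduction is that of \cite{BDR11,DP17}, and we prove it in full. Our argument departs from theirs in Section~\ref{sec:comb}. Lemma~\ref{lem:product} shows, by interpolation in one variable, that the coordinatewise products of elements of $W$ fill a linear space $E\supseteq W$ spanned by $(0,1)$-vectors. Since $C$ is closed under products,
\[
X_\A \text{ is $k$-selfdual}\iff W\subseteq C\iff E\subseteq C,
\]
and the combinatorial criterion (Theorem~\ref{thm:main}) is read off from the last inclusion. The binomial equations, the factorization in several variables and both computations are no longer needed. Section~\ref{sec:examples} contains examples.

The link between linear spaces in toric varieties and Cayley structures is known. Ito obtained it using a monomial order \cite{I15}. The sharper statement that every linear space in $X_\A$ arises from a Cayley structure is due independently to Furukawa and Ito \cite[Theorem~3.2]{FI} and to Ilten and Zotine \cite[Section~5]{IZ17}; the latter proof also applies unique factorization to the binomial equations. We use none of these results. Our ingredients are classical. The stability of $C$ under products is well known (see for instance \cite[Example~2.4]{ABO}), and Lemma~\ref{lem:product} combines the choice of a primitive element with the factorization used to prove the polynomial spectral mapping theorem. Our contribution is their application to selfduality.

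\section{Higher order duals and coordinatewise products}\label{sec:duals}

The aim of this section is Theorem~\ref{thm:first}, which expresses $k$-selfduality as the inclusion of a linear space in the cone over $X_\A$.

\subsection{Osculating hyperplanes}

A hyperplane is \emph{tangent to order $k$} at a smooth point $x\in X$ if its local equation on $X$ lies in $\mathfrak m_x^{k+1}$. The intersection of these hyperplanes is the \emph{$k$th osculating space} at $x$; for $k=1$ it is the embedded tangent space. Let $U$ be the open set of smooth points where this space has maximal dimension. By definition, $X^{(k)}$ is the closure of the set of hyperplanes $H$ tangent to order $k$ at some $x\in U$. The pairs $(x,H)$ form a projective bundle over $U$, so replacing $U$ by a dense open subset does not change $X^{(k)}$.

\subsection{Toric varieties and $k$nap configurations}

Let $\A=\{a_0,\dots,a_N\}$ be a set of distinct lattice points. As in \cite{DP17}, we choose coordinates on the affine lattice they generate, so that
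\[
a_i=(1,a_{i1},\dots,a_{in})\quad\text{and}\quad \Z\A=\Z^{n+1}.
\]
Let $A$ be the matrix with columns $a_0,\dots,a_N$.

We identify $\K^{N+1}$ with its dual by the standard pairing, and regard it as a ring under coordinatewise multiplication, with identity $\one=(1,\dots,1)$. A vector is \emph{invertible} when none of its coordinates is zero. Put
\[
G=\{(t^{a_0},\dots,t^{a_N}) : t=(t_0,\dots,t_n)\in(\K^*)^{n+1}\},\qquad C=\overline{G}\subseteq\K^{N+1}.
\]
The toric variety $X_\A$ is the projective variety with affine cone $C$. As $G$ is a group, continuity of multiplication gives
\begin{equation}\label{eq:monoid}
C\cdot C\subseteq C.
\end{equation}
Since $\Z\A=\Z^{n+1}$, each $t_j$ is a Laurent monomial in the $t^{a_i}$. Hence the image of $G$ in $X_\A$ is a dense open set isomorphic to $(\K^*)^n$, with coordinates $t_1,\dots,t_n$.

\begin{definition}[\cite{DDP14,DP17}]
Let $A^{(k)}$ be the matrix with rows $(a_0^\alpha,\dots,a_N^\alpha)$ for $\alpha\in\N^n$, $|\alpha|\leq k$, where $a_i^\alpha=a_{i1}^{\alpha_1}\cdots a_{in}^{\alpha_n}$. Write
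\[
V=\Ker A^{(k)}\subseteq\K^{N+1},\qquad c_k=\dim V.
\]
The configuration $\A$ is \emph{$k$nap} if the rowspan of $A^{(k)}$ contains no standard basis vector.
\end{definition}

Thus $\A$ is $k$nap when no coordinate vanishes identically on $V$. As $\K$ is infinite, this means that $V$ contains an invertible vector. Note that $A^{(1)}=A$ and $V\subseteq\Ker A$.

The next description is known; see \cite[Proposition~4.1]{DFS07} for $k=1$, and \cite{DDP14,DP17} in general.

\begin{prop}\label{prop:dual}
The $k$th osculating space of $X_\A$ at $\one$ is the projectivized rowspan of $A^{(k)}$. The affine cone over $X_\A^{(k)}$ is the irreducible variety $\overline{G\cdot V}$.
\end{prop}

\begin{proof}
Set $t_0=1$, and introduce formal coordinates at $\one$ by $t_j=\exp(z_j)$ for $1\leq j\leq n$. The hyperplane with coefficient vector $y$ has local equation
\[
\sum_i y_i\,t^{a_i}=\sum_{\alpha\in\N^n}\Bigl(\sum_i y_i\,a_i^\alpha\Bigr)\frac{z^\alpha}{\alpha!}.
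\]
It is therefore tangent to order $k$ at $\one$ exactly when $y\in V$, which proves the first claim. Multiplication by $g\in G$ preserves $X_\A$, so the condition at the point $g$ is $y\in g^{-1}V$. Hence the cone over $X_\A^{(k)}$ is the closure of $G\cdot V$, an image of the irreducible variety $G\times V$.
\end{proof}

\subsection{A first criterion for higher selfduality}

The following is \cite[Theorem~2.7]{DP17} with one added condition, (c), which appears for $k=1$ in \cite[Theorem~3.2]{BDR11}.

\begin{thm}\label{thm:first}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X_\A$ is $k$-selfdual.
\item[(b)] $\A$ is $k$nap and $\dim X_\A^{(k)}=\dim X_\A$.
\item[(c)] $p^{-1}V\subseteq C$ for some invertible $p\in V$.
\item[(d)] The cone over $X_\A^{(k)}$ is $pC$ for some invertible $p\in\K^{N+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). The dimensions clearly agree. Distinct monomials are linearly independent, so $C$ lies in no hyperplane. By (a), neither does $\overline{G\cdot V}$. Hence no coordinate vanishes identically on $V$.

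(b)$\Rightarrow$(c). Take an invertible $p\in V$. The closed subset $pC$ of the irreducible variety $\overline{G\cdot V}$ has full dimension, so $pC=\overline{G\cdot V}\supseteq V$.

(c)$\Rightarrow$(d). We have $pG\subseteq G\cdot V\subseteq pC$. Take closures.

(d)$\Rightarrow$(a). Multiplication by $p$ is the required isomorphism.
\end{proof}

\section{The combinatorial criterion for $k$-selfduality}\label{sec:comb}

We now prove the theorem of Dickenstein and Piene. Its statement requires two more definitions from \cite{DP17}.

\begin{definition}
Let $\Gamma_1,\dots,\Gamma_r$ be a partition of $\{0,\dots,N\}$, and let $e_1,\dots,e_r$ be the standard basis of $\Z^r$. We call $\A$ \emph{$r$-Cayley} with respect to this partition if it is affinely isomorphic to a configuration in some $\Z^r\times\Z^d$, in such a way that $a_i$ goes to a point of $\{e_j\}\times\Z^d$ whenever $i\in\Gamma_j$.
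\end{definition}

\begin{definition}
Let $B$ be an $(N+1)\times c_k$ integer matrix whose columns are a basis of $V$, and let $b_0,\dots,b_N$ be its rows. For a line $L\subseteq\R^{c_k}$ through the origin, let $e_L\in\{0,1\}^{N+1}$ be the indicator vector of $\{i: b_i\in L\}$. Denote by $L_1,\dots,L_r$ the distinct lines spanned by the nonzero $b_i$, and put $\Gamma_j=\{i:b_i\in L_j\}$.
\end{definition}

If $\A$ is $k$nap, no $b_i$ is zero. The $\Gamma_j$ then partition $\{0,\dots,N\}$, and $e_L=0$ unless $L$ is one of the $L_j$. In this case we write
\[
E=\K e_{L_1}\oplus\dots\oplus\K e_{L_r}
\]
for the space of vectors that are constant on each $\Gamma_j$.

\begin{lemma}\label{lem:product}
Let $p\in V$ be invertible, and put $W=p^{-1}V$. Then $W\subseteq E$, and every element of $E$ is a product of elements of $W$.
\end{lemma}

\begin{proof}
The indices $i$ and $\ell$ lie in the same $\Gamma_j$ exactly when the linear forms $y_i/p_i$ and $y_\ell/p_\ell$ on $V$ are proportional. Both forms take the value $1$ at $p$, so they are proportional only if they are equal. Hence $W\subseteq E$, and a general $w\in W$ takes $r$ distinct values on $\Gamma_1,\dots,\Gamma_r$.

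By Lagrange interpolation, any $x\in E$ equals $f(w)$ for some polynomial $f$ in one variable. Factoring $f$ over $\K$, we get
\[
x=(\gamma\one)\,(w-\lambda_1\one)\cdots(w-\lambda_m\one),\qquad \gamma,\lambda_1,\dots,\lambda_m\in\K.
\]
Every factor lies in $W$, because $W$ is a linear space containing $w$ and $\one$.
\end{proof}

\begin{thm}[Dickenstein--Piene]\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $X_\A$ is $k$-selfdual.
\item[(b)] $\A$ is $k$nap, and the rowspan of $A$ contains $e_L$ for every line $L\subseteq\R^{c_k}$ through the origin.
\item[(c)] $\A$ is $k$nap, and it is $r$-Cayley with respect to $\Gamma_1,\dots,\Gamma_r$.
\end{enumerate}
One always has $r\geq c_k$. If the conditions hold, then $\sum_{i\in\Gamma_j}b_i=0$ for $j=1,\dots,r$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:first} we may assume that $\A$ is $k$nap. For any invertible $p\in V$, Lemma~\ref{lem:product} and \eqref{eq:monoid} show that $p^{-1}V\subseteq C$ if and only if $E\subseteq C$. So Theorem~\ref{thm:first} gives
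\begin{equation}\label{eq:E}
X_\A\text{ is $k$-selfdual}\iff E\subseteq C.
\end{equation}

(a)$\Rightarrow$(b). By \eqref{eq:E}, $\mathbb P(E)$ is a linear subspace of $X_\A$ through $\one$. It therefore lies in the tangent space at $\one$, which is the projectivized rowspan of $A$ by Proposition~\ref{prop:dual}. (For an integer vector, membership in the rowspan is the same over $\K$ and over $\R$.)

(b)$\Rightarrow$(a) and (c). By (b), there is a linear map $\R^{n+1}\to\R^r$ sending $a_i$ to $e_j$ for all $i\in\Gamma_j$. Since $\Z\A=\Z^{n+1}$, it restricts to a surjection $\Z^{n+1}\to\Z^r$, which splits. After a change of basis of $\Z^{n+1}$, which does not affect $G$, we thus have $a_i\in\{e_j\}\times\Z^{n+1-r}$ for $i\in\Gamma_j$. This is (c). Taking $t=(s_1,\dots,s_r,1,\dots,1)$ in these coordinates shows that $\sum_j s_je_{L_j}\in G$ for all $s_j\in\K^*$. Hence $E\subseteq C$, and (a) follows from \eqref{eq:E}.

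(c)$\Rightarrow$(b). The $j$th coordinate of the Cayley form is an affine function on $\A$ with vector of values $e_{L_j}$. Such a vector lies in the rowspan of $A$, since $\one$ is a row of $A$.

Finally, $r\geq c_k$ because the $b_i$ span $\R^{c_k}$. As $AB=0$, condition (b) gives $\sum_{i\in\Gamma_j}b_i=e_{L_j}B=0$.
\end{proof}

\section{Examples of higher selfdual toric varieties}\label{sec:examples}

We first illustrate Lemma~\ref{lem:product}, and then apply Theorem~\ref{thm:main} to Segre--Veronese embeddings.

\begin{example}
The cone $C$ over the Segre threefold $\pr{1}\times\pr{2}\subset\pr{5}$ consists of the $2\times3$ matrices of rank at most one. For $k=1$, the space $V$ consists of the matrices whose rows and columns sum to zero. Take
\[
p=\begin{pmatrix}1&-2&1\\-1&2&-1\end{pmatrix},\qquad
w=\begin{pmatrix}0&1&2\\0&1&2\end{pmatrix}.
\]
Then $W$ has basis $\one,w$, while $E$ is spanned by the indicator vectors of the three columns. These are the entrywise products
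\[
\tfrac12(w-\one)(w-2\cdot\one),\qquad -w(w-2\cdot\one),\qquad \tfrac12w(w-\one).
\]
\end{example}

\begin{example}
The following embeddings are shown to be higher selfdual in \cite[Section~5]{DP17} by means of the Cayley--Bacharach theorem. One can also compute $V$ directly. By the proof of Proposition~\ref{prop:dual}, it is the space of polynomials supported on $\A$ that vanish to order at least $k+1$ at $(1,\dots,1)$.

Fix $\ell_1,\dots,\ell_m\geq1$, and put $\ell=\sum_h\ell_h$ and $F=\prod_h(t_h-1)^{\ell_h}$. For $(\pr{1})^m$ embedded with multidegree $(\ell_1,\dots,\ell_m)$, the polynomials supported on $\A$ have the basis $\prod_h(t_h-1)^{\beta_h}$, $0\leq\beta_h\leq\ell_h$. If $k=\ell-1\geq1$, then $V=\K F$. Every monomial of $\A$ occurs in $F$, so $\A$ is $k$nap. Moreover $r=1$ and $e_{L_1}=\one$. Hence the embedding is $(\ell-1)$-selfdual.

For $\pr{q}\times(\pr{1})^m$ with $q\geq2$ and multidegree $(1,\ell_1,\dots,\ell_m)$, a basis is obtained by multiplying the previous one by $1,s_1-1,\dots,s_q-1$. For $k=\ell$, the space $V$ has basis $(s_1-1)F,\dots,(s_q-1)F$. The row $b_i$ is a nonzero multiple of $e_j$ for a monomial $s_jt^\beta$, and of $e_1+\dots+e_q$ for a monomial $t^\beta$. So $\A$ is $k$nap, and the $\Gamma_j$ are the $q+1$ layers of its natural Cayley structure. Hence this embedding is $\ell$-selfdual, with $c_\ell=q$.
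\end{example}

\begin{thebibliography}{99}

\bibitem{ABO}
D.~Antolini, E.~Ballico and A.~Oneto, \emph{Finiteness of Hadamard ranks}, arXiv:2603.29955.

\bibitem{BDR11}
M.~Bourel, A.~Dickenstein and A.~Rittatore, \emph{Self-dual projective toric varieties}, J. Lond. Math. Soc. (2) \textbf{84} (2011), 514--540; arXiv:0805.3259.

\bibitem{DDP14}
A.~Dickenstein, S.~Di~Rocco and R.~Piene, \emph{Higher order duality and toric embeddings}, Ann. Inst. Fourier \textbf{64} (2014), 375--400.

\bibitem{DFS07}
A.~Dickenstein, E.~M.~Feichtner and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem{DP17}
A.~Dickenstein and R.~Piene, \emph{Higher order selfdual toric varieties}, Ann. Mat. Pura Appl. \textbf{196} (2017), 1759--1777. Numbering as in arXiv:1609.05189.

\bibitem{FI}
K.~Furukawa and A.~Ito, \emph{A combinatorial description of dual defects of toric varieties}, arXiv:1605.05801.

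\bibitem{IZ17}
N.~Ilten and A.~Zotine, \emph{On Fano schemes of toric varieties}, SIAM J. Appl. Algebra Geom. \textbf{1} (2017), 152--174; arXiv:1605.05745.

\bibitem{I15}
A.~Ito, \emph{Algebro-geometric characterization of Cayley polytopes}, Adv. Math. \textbf{270} (2015), 598--608; arXiv:1202.6663.

\bibitem{TV}
A.~Thoma and M.~Vladoiu, \emph{Self-dual toric varieties}, arXiv:2312.11653.

\end{thebibliography}

\end{document}
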